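\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\title{Translate-Intersecting Families of Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $B\subseteq\Z_n$, a family of subsets of $\Z_n$ is \emph{$B$-intersecting} if any two of its members contain a common translate of $B$. In 1986, Chung, Graham, Frankl, and Shearer conjectured that such a family has at most $2^{n-|B|}$ members. We prove this for every finite set of integers $B$ as soon as $n$ exceeds an absolute constant times the diameter of $B$. We also prove it for all $B\subseteq\Z_n$ when $n$ is a large prime, a power of two, or a product of the two, and for almost all $B$ when $n$ is any large integer. The starting point is a construction of anti-clusters that satisfy one prescribed linear relation.
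\end{abstract}

\section{Introduction}
Since the work of Erd\H{o}s, Ko, and Rado \cite{ekr}, a central question about intersecting families has been when the best construction is to take all sets containing a fixed kernel. If we only require intersections of size at least $t\ge2$, kernels are far from optimal, since the sets of size at least $(n+t)/2$ make up nearly half of the cube when $n$ is large. Chung, Graham, Frankl, and Shearer found that the answer changes if the $t$ common points must be consecutive.

\begin{theorem}[Chung--Graham--Frankl--Shearer \cite{cgfs}]\label{interval}
If any two members of a family $\cF$ of subsets of $\Z_n$ have $t$ cyclically consecutive elements in common, then $|\cF|\le2^{n-t}$.
\end{theorem}

For $B\subseteq\Z_n$, call a family $\cF$ of subsets of $\Z_n$ \emph{$B$-intersecting} if $F\cap G$ contains a translate $B+i$ for all $F,G\in\cF$, and put
\[
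\nu(B,n):=\max\left\{|\cF|2^{-n}\ :\ \cF\text{ is $B$-intersecting}\right\}.
\]
The supersets of $B$ show that $\nu(B,n)\ge2^{-|B|}$. It was conjectured in \cite{cgfs} that the shape of $B$ is irrelevant (see also \cite{fss} and \cite[Conjecture 4.1]{ellis}).

\medskip
\noindent\textbf{Conjecture A:} For every $n$ and every $B\subseteq\Z_n$, we have $\nu(B,n)=2^{-|B|}$.
\medskip

Progress since Theorem \ref{interval} has come from \emph{anti-clusters}. One finds a subspace of $\F_2^n$ whose cosets each contain at most one member of the family. Griggs and Walker \cite{gw} used this method to prove the analogue of Conjecture A for ordinary (non-cyclic) translates, and to prove the conjecture for each fixed $B$ and infinitely many $n$. F\"uredi, Griggs, Holzman, and Kleitman \cite{fghk} settled the case $|B|=3$, and Russell \cite{russell} gave a proof of Theorem \ref{interval} along the same lines. The method also gives the short solution of the connected-intersecting problem for graphs by Berger et al.\ \cite{connected}, which prompted this paper. There has been much recent work on intersections containing an arithmetic progression \cite{gillott,keevash,knst} or a clique \cite{fh}, but to our knowledge it has not added to the known cases of Conjecture A.

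Our first result settles the conjecture for each $B$ and all large $n$, with a linear threshold.

\begin{theorem}\label{long}
There is an absolute constant $L$ such that $\nu(B,n)=2^{-|B|}$ whenever $B\subseteq\{0,1,\ldots,D\}$ and $n\ge LD$.
\end{theorem}

\noindent A counterexample in $\Z_h$ would also be one in every cyclic group containing $\Z_h$. So a threshold for $n$ that did not depend on $B$ would imply the whole conjecture. For primes, we do obtain such a threshold.

\begin{theorem}\label{prime}
There is an absolute constant $p_0$ such that the following holds. If $a\ge0$ and either $n=2^a$, or $n=2^ap$ for a prime $p\ge p_0$, then $\nu(B,n)=2^{-|B|}$ for every $B\subseteq\Z_n$.
\end{theorem}

\noindent We know of no earlier infinite set of moduli for which the conjecture had been proved for all $B$. For arbitrary moduli, we can treat every large set that is not close to one of its own translates.

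\begin{theorem}\label{aperiodic}
There is an absolute constant $t_0$ such that the following holds for all $n$. If $B\subseteq\Z_n$ has size $t\ge t_0$ and $|(B+x)\setminus B|\ge8\log_2t$ for all $x\ne0$, then $\nu(B,n)=2^{-t}$.
\end{theorem}

\noindent By a Chernoff bound, this covers all but an exponentially small fraction of the subsets of $\Z_n$.

In Section \ref{section:anti}, we construct anti-clusters and remove the factor $2^a$. Section \ref{section:small} treats sets of bounded size. There, the freedom in our choice of anti-cluster forces a limit of counterexamples to depend on finitely many coordinates. Section \ref{section:large} treats large sets and completes the proofs. Conjecture A remains open in general, and Section \ref{section:conclusion} describes what is left.

\section{Anti-clusters}\label{section:anti}
We identify subsets of a finite set $V$ with vectors in $\F_2^V$, writing $\oplus$ for symmetric difference and $\overline F$ for the complement of $F$. Let $\mu_r$ be the product measure in which each point appears with probability $r$, and let $\mu=\mu_{1/2}$. Expectations are with respect to $\mu$ unless stated otherwise. We expand functions as $f=\sum_S\hat f(S)\chi_S$, where $\chi_S(F)=(-1)^{|S\setminus F|}$. If $f$ is increasing and $v\in S$, then $|\hat f(S)|\le\hat f(\{v\})$.

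Given a hypergraph on $V$, families $\cA$ and $\cB$ are \emph{cross-intersecting} if $F\cap G$ contains an edge whenever $F\in\cA$ and $G\in\cB$. A family is \emph{intersecting} if it is cross-intersecting with itself. Adding supersets preserves these properties.

Suppose the hypergraph is $t$-uniform. A labeling $x:V\to\F_2^t$ is \emph{proper} if it maps each edge onto a basis. Write $x(S)=\sum_{v\in S}x(v)$. The sets $w_a=\{v:\langle a,x(v)\rangle=1\}$, for $a\in\F_2^t$, form a subspace, and $w_a$ meets every edge when $a\ne0$. So for any $F$, an intersecting family $\cF$ contains $F\oplus w_a$ for at most one $a$. This is the anti-cluster argument of \cite{gw,connected}.

We need this argument with its error term. Let $f$ be the indicator of $\cF$. The function $2^{-t}\sum_af(F\oplus w_a)$ takes only the values $0$ and $2^{-t}$, and its Fourier expansion is $\sum_{x(S)=0}\hat f(S)\chi_S$. Parseval's identity gives
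\begin{equation}\label{parseval}
\sum_{S\ne\emptyset,\ x(S)=0}\hat f(S)^2=\mu(\cF)\left(2^{-t}-\mu(\cF)\right).
\end{equation}
Thus $\mu(\cF)\le2^{-t}$, and near equality forces $\hat f(S)$ to be small whenever $S\ne\emptyset$ and \emph{some} proper labeling has $x(S)=0$. Part (a) of the next lemma is the theorem of Griggs and Walker. Part (b) supplies such sets $S$.

\begin{lemma}\label{greedy}
Let $B\subseteq\R$ have size $t\ge1$ and diameter at most $\Delta$. Let $V\subseteq\R$ be finite, and take as edges the translates of $B$ contained in $V$.
\begin{enumerate}
\item[(a)] There is a proper labeling.
\item[(b)] Suppose $t\ge2$, $\emptyset\ne S\subseteq V$, and $v\in V$ satisfies $v>\max S+\Delta$ or $v<\min S-\Delta$. Then there is a proper labeling with $x(S\cup\{v\})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Label the points in increasing order, keeping the labels in each edge independent. For each $j$, the current point is the $j$th smallest point of at most one edge, and that edge forbids a subspace of dimension $j-1$. At most $1+\sum_{j=1}^{t-1}(2^j-1)=2^t-t$ vectors are forbidden, so at least $t$ labels are available. This proves (a).

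For (b), assume by symmetry that $v>\max S+\Delta$. Run the procedure up to $\max S$. There are at least two choices at this last point, so we can arrange that $x(S)\ne0$. Now set $x(v)=x(S)$. This is allowed, because no edge through $v$ has a labeled point yet.

Label the remaining points in increasing order. An edge in which the current point is the $j$th smallest now has at most $\min(j,t-1)$ labeled points. So it suffices to avoid two hyperplanes $\ker\ell_1,\ker\ell_2$ and one subspace of each dimension $1,\ldots,t-2$. At least $2^{t-2}$ vectors satisfy $\ell_1=\ell_2=1$. A subspace of dimension $j$ contains at most $2^{j-1}$ vectors with $\ell_1=1$. Since $\sum_{j=1}^{t-2}2^{j-1}=2^{t-2}-1$, a label is always available.
\end{proof}

Next we use a chain of subspaces to reduce Conjecture A to odd moduli. Call a family \emph{$B$-agreeing} if $F\oplus G$ is disjoint from some translate of $B$ for all members $F,G$. By a theorem of \cite{cgfs}, the largest $B$-agreeing and $B$-intersecting families have the same size.

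\begin{proposition}\label{two}
Let $h$ be odd. If Conjecture A holds for all subsets of $\Z_h$, then it holds for all subsets of $\Z_{2^ah}$.
\end{proposition}

\begin{proof}
Identify the group with $\Z_{2^a}\times\Z_h$. Let $\cF$ be $B$-intersecting and put $C=\overline B$. We work in the ring
\[
\F_2[z]/(z^{2^a}-1)=\F_2[z]/(z+1)^{2^a}.
\]
The \emph{valuation} of a nonzero element is the least $j$ for which $(z+1)^j$ appears in its expansion in powers of $z+1$. Multiplication by $z$ preserves valuations. By Gaussian elimination, the nonzero elements of a $k$-dimensional subspace have exactly $k$ different valuations.

For $y\in\Z_h$, let $U_y$ be the span of $\{z^i:(i,y)\in C\}$. For $0\le j<2^a$, let $C_j$ be the set of $y$ for which $U_y$ has an element of valuation $j$. Then $\sum_j|C_j|=\sum_y\dim U_y=|C|$.

Encode a set $F$ by its components $\sum_{(i,y)\in F}z^i$, one for each $y$. Let $F_j\in\F_2^{\Z_h}$ list their coefficients of $(z+1)^j$. Suppose $F,G\in\cF$ satisfy $F_k=G_k$ for all $k<j$. We have $F\oplus G\subseteq C+(i,c)$ for some $(i,c)$. The $y$-component of $F\oplus G$ therefore lies in $z^iU_{y-c}$. If $F_j$ and $G_j$ differ at $y$, this component has valuation exactly $j$, so $y\in C_j+c$.

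Hence, once $F_0,\ldots,F_{j-1}$ are fixed, the possible values of $F_j$ form a $\overline{C_j}$-agreeing family in $\Z_h$. There are at most $2^{|C_j|}$ of them. Multiplying over $j$ gives $|\cF|\le2^{|C|}$.
\end{proof}

\section{Translates of a small set}\label{section:small}
In this section we prove Theorem \ref{long} with a constant that depends on $|B|$.

\begin{proposition}\label{small}
For every $t$ there is an $L(t)$ such that $\nu(B,n)=2^{-t}$ whenever $B\subseteq\{0,\ldots,D\}$, $|B|=t$, and $n\ge L(t)D$.
\end{proposition}

This is trivial for $t\le1$, so fix $t\ge2$. All hypergraphs in this section are $t$-uniform with maximum degree at most $t$. A set is \emph{free} if it contains no edge. Let $N(J)$ be the union of $J$ and all edges meeting $J$, so that $|N(J)|\le t^2|J|$.

We use three standard facts about an increasing family $\cA$.
\begin{itemize}
\item Russo's formula \cite[Chapter 2]{grimmett}: $\frac{d}{dr}\mu_r(\cA)$ equals the total influence of $\cA$ under $\mu_r$.
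\item If $0<\theta<1$ and $q=2^{-\theta}$, then $\mu_q(\cA)\ge\mu(\cA)^\theta$ \cite[Theorem 2.38]{grimmett}.
\item Friedgut's theorem \cite{friedgut}: if $1/2\le r\le q<1$ and the total influence under $\mu_r$ is at most $M$, then $\cA$ is within $\mu_r$-measure $\eta$ of a family depending on $O_{M,\eta,q}(1)$ coordinates.
\end{itemize}

\begin{lemma}\label{threshold}
There is a $q=q(t)\in(1/2,1)$ such that $\mu_q(\cA)+\mu_q(\cB)\le1$ for all increasing cross-intersecting families $\cA,\cB$.
\end{lemma}

\begin{proof}
Choose a uniformly random free set $I$ and, independently, a uniformly random set $Y$. The sets $Y\cup I$ and $\overline Y\cup I$ have the same law $\pi$, and their intersection is free. So $\pi(\cA)+\pi(\cB)\le1$. It remains to show that $\pi$ stochastically dominates $\mu_q$.

The probability $\pi(Z)$ is proportional to $w(Z)=\sum2^{|I|}$, where the sum is over free $I\subseteq Z$. Let $v\notin Z$ and $Z'=Z\setminus N(\{v\})$. Since $t\ge2$, adding $v$ to a free subset of $Z'$ leaves it free. Also $w(Z)\le3^{t^2}w(Z')$. Therefore
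\[
w(Z\cup\{v\})\ge w(Z)+2w(Z')\ge(1+c)w(Z),\qquad c=2\cdot3^{-t^2}.
\]
Under $\pi$, each point is thus present with probability at least $q=(1+c)/(2+c)$, given any values of the other coordinates. Exposing the coordinates one at a time gives the domination.
\end{proof}

The next lemma is an analogue of the junta theorem of Dinur and Friedgut \cite{df}. As in their proof, we combine Russo's formula with Friedgut's theorem.

\begin{lemma}\label{junta}
Let $\varepsilon>0$. For every increasing intersecting family $\cF$, there is an intersecting family $\cJ$ depending on $O_{t,\varepsilon}(1)$ coordinates with $\mu(\cF\setminus\cJ)\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of $\cF$. Put $\eta=\varepsilon/4$ and $\gamma=(q-1/2)/\lceil1/\eta\rceil$. For $r\in[1/2,q]$, let $\mu_{J,r}$ be the product measure with bias $1/2$ on $J$ and bias $r$ elsewhere. The quantity $\Psi(J,r)=\mu_{J,r}(\cF)$ increases with $r$ and decreases as $J$ grows.

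From a pair $(J,r)$ we form a new pair $(J',r')$ as follows. Choose $r'\in[r-\gamma,r]$ at which $\Psi(J,\cdot)$ has derivative at most $1/\gamma$. Every family obtained from $\cF$ by fixing the coordinates in $J$ then has total influence at most $2^{|J|}/\gamma$ under $\mu_{r'}$. Apply Friedgut's theorem to each of them. This gives $J_1\supseteq J$, of size bounded in terms of $|J|,t,\varepsilon$, and a function $g$ of the coordinates in $J_1$ with $\mu_{J,r'}(f\ne g)\le\eta$. Set $J'=N(J_1)$.

Start at $(\emptyset,q)$ and perform $\lceil1/\eta\rceil$ steps. In some step $\Psi$ drops by at most $\eta$. Fix this step, so that $\Psi(J,r')-\Psi(J',r')\le\eta$. Couple $F^-\sim\mu_{J',r'}$ and $F^+\sim\mu_{J,r'}$, independently in each coordinate, so that $F^-\subseteq F^+$. With probability at least $1-2\eta$, we have $f(F^-)=f(F^+)=g(F^+)$. Resampling the coupled coordinates outside $J_1$ does not change $g(F^+)$, so it changes $f(F^-)$ with probability at most $4\eta$.

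For $y\subseteq J_1$, let $a(y)=\mu_{J',r'}(\cF\mid F\cap J_1=y)$. We have shown that $\E[2a(1-a)]\le4\eta$. Let $\cJ=\{F:a(F\cap J_1)>1/2\}$. Since $\cF$ is increasing,
\[
\mu(\cF\setminus\cJ)\le\E[a\mathbf 1_{a\le1/2}]\le\E[2a(1-a)]\le\varepsilon.
\]

Finally, suppose $y,y'\subseteq J_1$ and $y\cap y'$ is free. Split $J'\setminus J_1$ into two parts $z,z'$, and consider two sets whose traces on $J'$ are $y\cup z$ and $y'\cup z'$. An edge contained in both misses $J'\setminus J_1$. If it met $J_1$, it would lie in $J'$ and hence in $y\cap y'$. So it misses $J'$. The two corresponding restrictions of $\cF$ are therefore cross-intersecting outside $J'$. Applying Lemma \ref{threshold} and averaging over $z$ gives $a(y)+a(y')\le1$. Thus $\cJ$ is intersecting.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Suppose the proposition fails. Then there are $t$-sets $B_k\subseteq\{0,\ldots,D_k\}$, moduli $n_k$ with $n_k/D_k\to\infty$, and increasing $B_k$-intersecting families $\cF_k$ with $\mu(\cF_k)>2^{-t}$. Let $f_k$ be the indicator of $\cF_k$.

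If $J\subseteq\Z_{n_k}$ has bounded size and $k$ is large, then $J$ misses some $D_k$ consecutive residues. Cutting the cycle there turns the edges inside $J$ into ordinary translates. By Lemma \ref{greedy}(a),
\begin{equation}\label{local}
\text{every intersecting family depending only on $J$ has measure at most $2^{-t}$.}
\end{equation}

\emph{Step 1: a limit function.} Apply Lemma \ref{junta} with $\varepsilon=1/\ell$. We get intersecting families $\cJ_{k,\ell}$ depending on sets $J_{k,\ell}$ of size $O_{t,\ell}(1)$, and we may assume $J_{k,1}\subseteq J_{k,2}\subseteq\cdots$. By \eqref{local}, for fixed $\ell$ and large $k$,
\[
2^{-t}-1/\ell\le\mu(\cJ_{k,\ell})\le2^{-t}\qquad\text{and}\qquad\mu(\cF_k\triangle\cJ_{k,\ell})\le2/\ell.
\]
List the points of $\Z_{n_k}$ as $\zeta_k(1),\zeta_k(2),\ldots$ so that each $J_{k,\ell}$ is an initial segment. Using these lists, regard all our functions as functions on $\{0,1\}^{\N}$.

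Pass to a diagonal subsequence along which, for each $\ell$, the indicator of $\cJ_{k,\ell}$ is eventually a fixed function $g_\ell$. Then $\|g_\ell-g_{\ell'}\|_1\le2/\ell+2/\ell'$. So both $g_\ell$ and $f_k$ converge in $L^1$ to one $\{0,1\}$-valued function $g$, which satisfies
\begin{equation}\label{limit}
\E g=2^{-t}\qquad\text{and}\qquad\E[g(F)g(\overline F)]=0.
\end{equation}

\emph{Step 2: a limit hypergraph.} Let $b_k\in\Z^t$ list the elements of $B_k$. Pass to a further subsequence so that, for all $u,v\in\N$ and $a\in\Z^t$, the relation
\begin{equation}\label{relation}
\zeta_k(v)-\zeta_k(u)\equiv a\cdot b_k\pmod{n_k}
\end{equation}
is eventually true or eventually false. Let $\Lambda$ be the group of those $a$ for which $a\cdot b_k\equiv0$ eventually. Since $n_k/D_k\to\infty$, this is the same as requiring $a\cdot b_k=0$ eventually. So $\Z^t/\Lambda$ is torsion-free, and we identify it with a lattice $\Z^d$. The standard basis of $\Z^t$ maps to a $t$-set $\beta\subseteq\Z^d$. Let $\Delta$ be its Euclidean diameter.

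Say that $u$ and $v$ are equivalent if \eqref{relation} eventually holds for some $a$. This $a$ is unique modulo $\Lambda$. Choosing a base point in each class gives a map $\psi:\N\to\Z^d$, injective on each class, with $\psi(v)-\psi(u)=a+\Lambda$ whenever \eqref{relation} eventually holds. Call $e\subseteq\N$ a \emph{limit edge} if $\zeta_k(e)$ is a translate of $B_k$ for infinitely many $k$. A limit edge lies in one class, and $\psi$ maps it to a translate of $\beta$. Each $g_\ell$ is intersecting with respect to the limit edges.

Call $u$ and $v$ \emph{distant} if they are inequivalent or $|\psi(v)-\psi(u)|>2\Delta$. Each $u$ is distant from all but finitely many $v$. For a distant pair, there is an injection $\phi:\N\to\R$ with $\phi(v)-\phi(u)>2\Delta$ that maps all limit edges to translates of one $t$-set of diameter at most $\Delta$. Indeed, take the inner product of $\psi$ with a generic unit vector and add a generic constant on each class. If $u$ and $v$ are equivalent, choose the vector close to the direction of $\psi(v)-\psi(u)$. Otherwise, choose the constant for the class of $v$ large.

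\emph{Step 3: $g$ depends on finitely many coordinates.} Fix a distant pair $u,v$ and such a map $\phi$. Let $P=\{w:\phi(w)\le(\phi(u)+\phi(v))/2\}$ and $Q=\N\setminus P$. If $S\subseteq P$ is finite and non-empty, then $\phi(v)>\max\phi(S)+\Delta$. Apply Lemma \ref{greedy}(b) to the image of a finite set containing $S$, $v$, and the coordinates of $g_\ell$. By \eqref{parseval}, $\hat g_\ell(S\cup\{v\})^2\le1/\ell$. Hence $\hat g(S\cup\{v\})=0$. In the same way, $\hat g(S\cup\{u\})=0$ for every finite non-empty $S\subseteq Q$.

Let $J\ni u,v$ be finite, and let $h$ be the conditional expectation of $g$ given the coordinates in $J$. It is non-negative and increasing. Write it as $h(y,z)$, where $y\subseteq J\cap P$ and $z\subseteq J\cap Q$. The Fourier coefficient of $h(\emptyset,\cdot)$ at $\{v\}$ is
\[
\sum_{S\subseteq J\cap P}(-1)^{|S|}\hat g(S\cup\{v\})=\hat g(\{v\}).
\]
So $\E_zh(\emptyset,z)\ge\hat g(\{v\})\ge0$, and likewise $\E_yh(y,\emptyset)\ge\hat g(\{u\})\ge0$. Therefore
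\[
\E[h(y,z)h(\overline y,\overline z)]\ge\E[h(\emptyset,z)h(\overline y,\emptyset)]\ge\hat g(\{u\})\hat g(\{v\}).
\]
As $J$ increases to $\N$, the left side tends to $0$ by \eqref{limit}. Thus the set $\{v:\hat g(\{v\})>0\}$ contains no distant pair, and so it is finite. From now on, let $J$ denote this set. The inequality $|\hat g(S)|\le\hat g(\{v\})$ for $v\in S$ shows that $g$ depends only on $J$.

\emph{Step 4: the exact bound.} We finish with a comparison of biased measures, in the manner of Ellis, Keller, and Lifshitz \cite{ekl}. Regard $g$ as a family $\cJ$ of $2^{|J|-t}$ subsets of $J$, and identify $J$ with $\zeta_k(J)$. The numbers $\alpha(y)=\mu(\cF_k\mid F\cap J=y)$ tend to $1$ for $y\in\cJ$ and to $0$ for $y\notin\cJ$.

Suppose $y,y'\subseteq J$ and $y\cap y'$ is free. Let $\cA$ and $\cB$ be the restrictions of $\cF_k$ whose traces on $N(J)$ are $y\cup(N(J)\setminus J)$ and $y'$, respectively. As at the end of the proof of Lemma \ref{junta}, they are cross-intersecting outside $N(J)$. Write $q=2^{-\theta}$ and $M=2^{t^2|J|}$. Lemma \ref{threshold} gives
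\begin{equation}\label{boot}
\alpha(y)^\theta\le\mu(\cA)^\theta\le\mu_q(\cA)\le1-\mu_q(\cB)\le1-\mu(\cB)\le M(1-\alpha(y')).
\end{equation}
For large $k$, this shows that $\cJ$ is intersecting. By \eqref{local}, no set can be added to it. So for each $y\notin\cJ$, there is a $y'\in\cJ$ with $y\cap y'$ free. Put $\delta=\max_{y'\in\cJ}(1-\alpha(y'))$. By \eqref{boot},
\[
\mu(\cF_k)-2^{-t}\le(M\delta)^{1/\theta}-2^{-|J|}\delta.
\]
Since $\delta\to0$ and $\theta<1$, the right side is eventually at most $0$. This is a contradiction.
\end{proof}

\section{Translates of a large set}\label{section:large}
Let $B\subseteq\Z_n$ have size $t$, and take its translates as edges. Define
\[
T(F)=\{i:B+i\subseteq F\},\qquad d(x)=|(B+x)\setminus B|,\qquad\kappa=t2^{1-t}.
\]
We use Harris's inequality \cite[Chapter 2]{grimmett} throughout: under a product measure, increasing events are positively correlated.

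Our first lemma replaces the anti-cluster by a single random set meeting every edge. This is the spectral method used by Ellis, Filmus, and Friedgut \cite{eff} for triangles. Let $M(v)=v+(B-B)+(B-B)$, and let $f_v$ be the conditional expectation of a function $f$ given the coordinates in $M(v)$.

\begin{lemma}\label{spectral}
(a) If two cross-intersecting families have measures $\alpha$ and $\beta$, then $\alpha\beta\le\kappa^2(1-\alpha)(1-\beta)$.

(b) If an intersecting family has indicator $f$ and measure $\alpha$, then $\alpha^2\le\kappa\sum_v\Var(f_v)+\kappa^2\alpha$.
\end{lemma}

\begin{proof}
Choose $w$ uniformly among the sets meeting every edge, and let $\lambda(S)$ be the mean of $(-1)^{|S\cap w|}$. If $f,g$ are the indicators of cross-intersecting families, then $f(F)g(F\oplus w)=0$ always. Hence
\begin{equation}\label{hoffman}
\sum_S\lambda(S)\hat f(S)\hat g(S)=0.
\end{equation}
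Let $E_v$ be the event that $w$ misses $e\setminus\{v\}$ for some edge $e\ni v$. This event is decreasing, depends only on $(v+B-B)\setminus\{v\}$, and has $\mu(E_v)\le\kappa$. When $E_v$ fails, $w\oplus\{v\}$ also meets every edge. So for $v\in S$, the contributions to $\lambda(S)$ from outside $E_v$ cancel in pairs. Since $w$ is conditioned on an increasing event, Harris's inequality gives $|\lambda(S)|\le\kappa$. Now (a) follows from \eqref{hoffman} and Cauchy--Schwarz.

If $S$ also contains some $u\notin M(v)$, then $E_u$ and $E_v$ depend on disjoint sets of coordinates, and $E_v$ does not depend on $u$. Changing $w$ at $u$ cancels the contributions from $E_v\setminus E_u$, so $|\lambda(S)|\le\mu(E_u\cap E_v)\le\kappa^2$. Every other non-empty $S$ lies in some $M(v)$. Since $\Var(f_v)=\sum_{\emptyset\ne S\subseteq M(v)}\hat f(S)^2$, part (b) follows from \eqref{hoffman}.
\end{proof}

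For $Z,X\subseteq\Z_n$, let $\Omega(Z,X)$ be the event that $F\supseteq Z$ and that $X$ contains every $i\in T(F)$ for which $B+i$ meets $Z$. Write $\Omega(X)=\Omega(B+X,X)$. A non-empty set $X$ is a \emph{cluster} of $F$ if $F\in\Omega(X)$. This means that $F$ contains the translates indexed by $X$, and no other translate that meets them.

\begin{lemma}\label{pin}
Let $\cF$ be an increasing $B$-intersecting family.
\begin{enumerate}
\item[(a)] If $a=\mu(\cF\mid\Omega(Z,X))>0$, then $\mu\{G\in\cF:T(G)\cap X=\emptyset\}\le\kappa^2(1-a)/a$.
\item[(b)] If $\mu(\cF)>2^{-t}$, then $\mu(\cF\cap\Omega(\{i\}))<\kappa^2$ for every $i$.
\item[(c)] If $\mu(\cF)>2^{-t}$ and $t$ is sufficiently large, then $\mu(\cF\mid i\in T)\ge1/(2t^5)$ for some $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\cG=\{G\in\cF:T(G)\cap X=\emptyset\}$. Let $\cG^*$ consist of the sets $F$ such that, for every $G\in\cG$, the intersection $F\cap G$ contains an edge disjoint from $Z$. Then $\cG^*$ is increasing, does not depend on $Z$, and contains $\cF\cap\Omega(Z,X)$. Given $F\supseteq Z$, the event $\Omega(Z,X)$ is decreasing. So Harris's inequality gives $\mu(\cG^*)\ge a$. Apply Lemma \ref{spectral}(a) to $\cG$ and $\cG^*$.

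(b) Let $\omega=\mu(\Omega(\{i\}))$ and $a=\mu(\cF\mid\Omega(\{i\}))$, and suppose $a\omega\ge\kappa^2$. Split $\cF$ according to whether $i\in T$. By (a),
\[
\mu(\cF)\le2^{-t}-(1-a)\omega+\kappa^2(1-a)/a\le2^{-t}.
\]

(c) Let $f$ be the indicator of $\cF$ and $\alpha=\mu(\cF)$. For large $t$ we have $\kappa^2\le\alpha/2$, so Lemma \ref{spectral}(b) gives $\sum_v\Var(f_v)\ge\alpha/(4t)$. Write $\Ent(h)=\E[h\ln h]-\E h\ln\E h$. Each coordinate lies in at most $t^4$ of the sets $M(v)$, so Shearer's lemma \cite{cgfs} gives
\[
\sum_v\Ent(f_v)\le t^4\Ent(f)=t^4\alpha\ln(1/\alpha)\le t^5\alpha.
\]
Since $(x\ln x)''=1/x$, Taylor's theorem gives $\Var(h)\le2(\max h)\Ent(h)$ for $h\ge0$. So $\max f_v\ge1/(8t^6)$ for some $v$. This maximum is attained when $F\supseteq M(v)$.

Apply (a) with $Z=M(v)$ and $X=Z-B$. The members of $\cF$ with $T\cap X=\emptyset$ have measure at most $8t^6\kappa^2\le2^{-t-1}$. As $|X|\le t^5$, some $i\in X$ is as required.
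\end{proof}

\begin{proof}[Proof of Theorem \ref{aperiodic}]
Suppose $\cF$ is increasing and $B$-intersecting with $\mu(\cF)>2^{-t}$, and take $i$ from Lemma \ref{pin}(c). At most $t^2$ other translates meet $B+i$. Given $i\in T$, each lies in $F$ with probability at most $t^{-8}$. So $\mu(\cF\cap\Omega(\{i\}))\ge2^{-t}(t^{-5}/2-t^{-6})$. For large $t$, this contradicts Lemma \ref{pin}(b).
\end{proof}

When $B$ is close to some of its translates, clusters with more than one element matter. We can control them under either of two hypotheses.

\begin{proposition}\label{large}
There is an absolute constant $m_0$ such that the following holds. Suppose that $n$ is prime, or that $B\subseteq\{0,\ldots,D\}$ and $n>4D$. If $m=\min(t,n-t)\ge m_0$, then $\nu(B,n)=2^{-t}$.
\end{proposition}

\begin{proof}
Suppose $\cF$ is increasing and $B$-intersecting with $\mu(\cF)>2^{-t}$. Asymptotic notation refers to $m\to\infty$. Let $A_r=\{x:d(x)\le r\}$ and $\rho=\lfloor\sqrt m\rfloor-1$. Write $\Pr_0$ for $\mu$ conditioned on $0\in T$, so that $\Pr_0(x\in T)=2^{-d(x)}$.

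\emph{Step 1: few translates are close to $B$.} We claim that
\begin{equation}\label{growth}
|A_r|\le2r+1\qquad\text{for integers }0\le r\le\rho.
\end{equation}
Under the second hypothesis, $A_r$ is a set of integers in $[-D,D]$ that does not depend on the modulus. So in proving \eqref{growth} we may assume that $n$ is prime. The case $r=0$ is then clear.

Let $E$ be the smaller of $B$ and $\overline B$. Then $|E\cap(E+x)|=m-d(x)$, and these numbers sum to $m^2$. Pollard's theorem \cite{pollard} gives $\sum_x\min(k,|E\cap(E+x)|)\ge k(2m-k)$ for $0\le k\le m$. Taking $k=m-j$, we get
\[
\sum_{h=0}^{j-1}|A_h|=\sum_x\max(j-d(x),0)\le j^2\qquad(0\le j\le m).
\]
If \eqref{growth} fails, then $|A_r|\ge2r+3$, since $A_r=-A_r$. The function $d$ is subadditive, so the Cauchy--Davenport theorem gives $|A_{ir}|\ge(2r+2)i+1$ for $0\le i\le r$. (These lower bounds are at most $2m\le n$.) For $j=r(r+1)$, the sum above is then at least $r\sum_{i=0}^r((2r+2)i+1)=j^2+j$, a contradiction.

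Next we show that, for $r\le\rho$,
\begin{equation}\label{tail}
\Pr\nolimits_0(T\cap A_r\text{ is not a cluster})\le\delta_r:=(2r+5)2^{-r}+m^32^{-\rho}.
\end{equation}
This event requires some $x\in T\setminus A_r$ for which $B+x$ meets $B+A_r$. Those $x$ with $d(x)\le\rho$ contribute at most $\sum_{j>r}(2j+1)2^{-j}=(2r+5)2^{-r}$. Every other $x$ lies in $T$ with probability at most $2^{-\rho}$. If $m=t$, there are at most $t^2(2r+1)\le m^3$ candidates for $x$. If $m=n-t$, then $T\subseteq\overline B-\overline B$ unless $F=\Z_n$, so the remaining contribution is at most $m^22^{-\rho}+2^{-m}$. This proves \eqref{tail}.

\emph{Step 2: the family is concentrated on boundedly many translates.} Let $\alpha=\max_i\mu(\cF\mid i\in T)$, and translate $\cF$ so that the maximum occurs at $0$. We have $\alpha\ge1/(2m^5)$. For $m=t$, this is Lemma \ref{pin}(c). For $m=n-t$, choose $F_0\in\cF$ other than $\Z_n$. Then $|T(F_0)|\le m$, and $T(F)$ meets $T(F_0)$ for all $F\in\cF$, so $\alpha\ge1/m$.

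Take the least $r$ with $(2r+5)2^{-r}\le\alpha/4$. Then $r=O(\log(2/\alpha))=O(\log m)$, so $r\le\rho$ and $\delta_r\le\alpha/2$. The events $\Omega(X)$ with $0\in X\subseteq A_r$ are disjoint, since each implies $T\cap A_r=X$. By \eqref{tail}, one such set $X^*$ has $\mu(\cF\mid\Omega(X^*))\ge\alpha/2$. Lemma \ref{pin}(a) now gives
\begin{equation}\label{near}
\mu\{F\in\cF:T(F)\cap X^*=\emptyset\}\le2\kappa^2/\alpha=o(2^{-t}).
\end{equation}
It follows that $1-o(1)\le\alpha|X^*|\le\alpha(2r+1)=O(\alpha\log(2/\alpha))$. So $\alpha$ is bounded away from zero. Hence $|X^*|\le K$ and $X^*\subseteq A_K$ for an absolute constant $K\ge1$.

\emph{Step 3: an intersecting family of clusters.} Fix an integer $R$ with $K(2R+5)2^{-R}<0.001$. Call a non-empty set $X$ \emph{small} if $X-X\subseteq A_{2R}$. Give it the translation-invariant weight $w(X)=2^t\mu(\Omega(X))\le1$. A small cluster containing $0$ must equal $T\cap A_{2R}$, so it is unique. By \eqref{tail}, one exists with $\Pr_0$-probability at least $1-\delta_R$.

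Call a small set $X$ \emph{heavy} if it meets $X^*$ and $\mu(\cF\cap\Omega(X))\ge2^{-t}/m$. Let $W$ be the total weight of the heavy sets. Only boundedly many small sets meet $X^*$. So \eqref{near} gives $1<2^t\mu(\cF)\le W+K\delta_R+o(1)$, and therefore
\begin{equation}\label{lower}
W\ge0.999-o(1).
\end{equation}

By Lemma \ref{pin}(b), no singleton is heavy. Also, any two heavy sets $X,X'$ meet. To see this, note that $d(x-x')\le4R+2K<t$ for all $x\in X$ and $x'\in X'$. If the sets were disjoint, every $F\in\Omega(X')$ would therefore have $T(F)\cap X=\emptyset$. Since $\mu(\cF\mid\Omega(X))\ge1/m$, Lemma \ref{pin}(a) would give $2^{-t}/m\le m\kappa^2$. This is false for large $m$.

\emph{Step 4: the weight of the heavy sets.} In the spirit of Katona's circle method \cite{katona}, we count heavy sets one translation class at a time. For small $X$, let $Y=\{c:X+c\text{ is heavy}\}$. Then $Y-Y\subseteq X-X$. We also have $|Y-Y|\ge2|Y|-1$. For prime $n$, this is Cauchy--Davenport. Under the second hypothesis, a translate of $Y$ lies in $[-D,D]$, so the differences can be counted in $\Z$. Writing $\sum'$ for a sum over translation classes of small sets with at least two elements, we obtain
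\begin{equation}\label{classes}
W\le\sum\nolimits'w(X)\,\frac{|X-X|+1}{2}.
\end{equation}

Let $\pm x_1,\pm x_2,\ldots$ be the nonzero elements of $A_\rho$ in order of increasing $d$. Put $q_k=2^{-d(x_k)}$, with $q_k=0$ once the list ends. By \eqref{growth}, $q_k\le2^{-k}$. Harris's inequality and \eqref{tail} with $r=\rho$ give $w(\{0\})\ge\prod_k(1-q_k)^2-o(1)$.

No small set contains a coset of a nontrivial subgroup. Indeed, it has bounded size, and under the second hypothesis it lies in an arc shorter than $n/2$. So exactly $|X|$ members of the class of $X$ contain $0$. The weights of the small sets containing $0$ sum to at most $1$, and hence
\begin{equation}\label{mass}
\sum\nolimits'w(X)|X|\le1-\prod_k(1-q_k)^2+o(1).
\end{equation}
Below we use the estimate $\prod_{k\ge3}(1-2^{-k})\ge3/4$.

Suppose first that $q_1=1/2$. Then $B$ is an arithmetic progression with difference $x_1$, and \eqref{growth} gives $A_{2R}=\{jx_1:|j|\le2R\}$. A set containing $B$ and $B+jx_1$, with $0<j\le2R$, contains the translates between them. So every small cluster $X$ is an arithmetic progression, and $|X-X|=2|X|-1$. Now \eqref{classes} and \eqref{mass} give $W\le1-(9/32)^2+o(1)$, contradicting \eqref{lower}.

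So we may assume $q_1\le1/4$. If $X$ is small and $x_k\in X-X$, then some translate of $X$ contains $0$ and $x_k$ but not $-x_k$. When that translate is a cluster, we have $-x_k\notin T$, because $B-x_k$ meets $B$. By Harris's inequality,
\begin{equation}\label{differences}
\sum\nolimits'w(X)\,\frac{|X-X|-1}{2}\le\sum_k\Pr\nolimits_0(x_k\in T,\ -x_k\notin T)\le\sum_kq_k(1-q_k).
\end{equation}
If $x_1$ exists, then $\Pr_0(x_1,-x_1\in T)\ge q_1^2$, and on this event every cluster containing $0$ contains $\pm x_1$. At most $|X|-2$ translates of a small set $X$ with $|X|\ge2$ contain $\{-x_1,0,x_1\}$. So, whether or not $x_1$ exists,
\begin{equation}\label{triples}
\sum\nolimits'w(X)(|X|-2)\ge q_1^2-\delta_R.
\end{equation}
Subtracting \eqref{triples} from \eqref{mass} bounds $2\sum'w(X)$. Together with \eqref{classes} and \eqref{differences}, this gives
\[
W\le\sum_kq_k(1-q_k)+\frac12\Big(1-q_1^2-\prod_k(1-q_k)^2\Big)+\frac{\delta_R}2+o(1).
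\]
The right side increases in each $q_k$ on $[0,1/4]$. We may therefore substitute $q_1=1/4$ and $q_k=2^{-k}$ for $k\ge2$. This gives
\[
W\le\frac{29}{48}+\frac12\left(\frac{15}{16}-\Big(\frac{27}{64}\Big)^2\right)+0.0005+o(1)\le0.985+o(1),
\]
again contradicting \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Take $L\ge5$ with $L\ge L(t)$ for all $t<m_0$. If $|B|<m_0$, apply Proposition \ref{small}. Otherwise $n-|B|\ge|B|\ge m_0$, and Proposition \ref{large} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prime}]
The conjecture is trivial in $\Z_1$. So by Proposition \ref{two}, we may assume that $n=p$ is a large prime. By Proposition \ref{large}, we may assume that $B$ or $C=\overline B$ has fewer than $m_0$ elements. By Dirichlet's approximation theorem, we can multiply by a nonzero residue and translate so that this set lies in $\{0,\ldots,D\}$ with $LD\le p$. If the set is $B$, then Theorem \ref{long} applies.

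Suppose the set is $C$, and let $\cA$ consist of the complements of the members of a $B$-intersecting family. The union of any two members of $\cA$ lies in a translate of $C$. We must show $|\cA|\le2^{|C|}$. We may assume that some member is non-empty and, after translating, that it contains $0$. Then all members lie in $[-D,D]$. For distinct $A,A'\in\cA$, the set $A\oplus A'$ is therefore a non-empty subset of an ordinary translate of $C$ inside $[-2D,2D]$. Take a proper labeling $x$ for these translates, by Lemma \ref{greedy}(a). Then $A\mapsto x(A)$ is an injection from $\cA$ into $\F_2^{|C|}$.
\end{proof}

\section{Conclusion}\label{section:conclusion}
We have not proved Conjecture A in full. By Proposition \ref{two} and Theorem \ref{prime}, a smallest modulus for which it fails is either an odd prime below $p_0$ or an odd composite number. For composite moduli, our argument meets two obstacles. The limit group in Section \ref{section:small} may have torsion, and \eqref{growth} can fail when $B$ is close to a union of cosets. Sets of size four and moduli $p^2$ are natural next cases.

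Because Proposition \ref{small} is proved by compactness, we obtain no explicit value for $L$ or $p_0$. A quantitative version of Step 3 in its proof would be of interest.

Finally, Griggs and Walker \cite{gw} conjectured that the cyclic translates of any set admit a proper labeling. This would imply Conjecture A, but it does not follow from our theorems, since our labelings never close up around the cycle. Lemma \ref{greedy}(b) imposes one linear relation, whereas closing the cycle requires about $D$ of them. Can they all be imposed when $n$ is large compared with $D$?

\begin{thebibliography}{99}

\bibitem{connected} A.~Berger, R.~Berkowitz, P.~Devlin, M.~Doppelt, S.~Durham, T.~Murthy, and H.~Vemuri, \emph{Connected-intersecting families of graphs}, arXiv:1901.01616 (2019).

\bibitem{cgfs} F.~R.~K. Chung, R.~L. Graham, P.~Frankl, and J.~B. Shearer, \emph{Some intersection theorems for ordered sets and graphs}, J. Combin. Theory Ser. A, 43 (1986), pp.~23--37.

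\bibitem{df} I.~Dinur and E.~Friedgut, \emph{Intersecting families are essentially contained in juntas}, Combin. Probab. Comput., 18 (2009), pp.~107--122.

\bibitem{ellis} D.~Ellis, \emph{Intersection problems in extremal combinatorics: theorems, techniques and questions old and new}, arXiv:2107.06371 (2021).

\bibitem{eff} D.~Ellis, Y.~Filmus, and E.~Friedgut, \emph{Triangle-intersecting families of graphs}, J. Eur. Math. Soc., 14 (2012), pp.~841--885.

\bibitem{ekl} D.~Ellis, N.~Keller, and N.~Lifshitz, \emph{Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry}, J. Eur. Math. Soc., 21 (2019), pp.~3857--3902.

\bibitem{ekr} P.~Erd\H{o}s, C.~Ko, and R.~Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford Ser. (2), 12 (1961), pp.~313--320.

\bibitem{fh} Y.~Fang and H.~Huang, \emph{Extremal $K_t$-intersecting graph families for large $t$}, arXiv:2611.27793 (2026).

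\bibitem{fss} R.~J. Faudree, R.~H. Schelp, and V.~T. S\'os, \emph{Some intersection theorems on two-valued functions}, Combinatorica, 6 (1986), pp.~327--333.

\bibitem{friedgut} E.~Friedgut, \emph{Boolean functions with low average sensitivity depend on few coordinates}, Combinatorica, 18 (1998), pp.~27--35.

\bibitem{fghk} Z.~F\"uredi, J.~R. Griggs, R.~Holzman, and D.~J. Kleitman, \emph{Representations of families of triples over $GF(2)$}, J. Combin. Theory Ser. A, 53 (1990), pp.~306--315.

\bibitem{gillott} B.~Gillott, \emph{A generalisation of the concentration-of-measure phenomenon with applications to intersection problems}, arXiv:2606.30351 (2026).

\bibitem{gw} J.~R. Griggs and J.~W. Walker, \emph{Anticlusters and intersecting families of subsets}, J. Combin. Theory Ser. A, 51 (1989), pp.~90--103.

\bibitem{grimmett} G.~Grimmett, \emph{Percolation}, 2nd ed., Springer, 1999.

\bibitem{katona} G.~O.~H. Katona, \emph{A simple proof of the Erd\H{o}s--Chao Ko--Rado theorem}, J. Combin. Theory Ser. B, 13 (1972), pp.~183--184.

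\bibitem{keevash} P.~Keevash, \emph{A non-trivial bound for 3AP-intersecting families}, arXiv:2609.18870 (2026).

\bibitem{knst} A.~Kupavskii, F.~Noskov, G.~Sokolov, and N.~Terekhov, \emph{Families that intersect in an arithmetic progression}, arXiv:2610.26243 (2026).

\bibitem{pollard} J.~M. Pollard, \emph{A generalisation of the theorem of Cauchy and Davenport}, J. London Math. Soc. (2), 8 (1974), pp.~460--462.

\bibitem{russell} P.~A. Russell, \emph{Families intersecting on an interval}, arXiv:0710.1797 (2007).

\end{thebibliography}

\end{document}
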